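\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cost}{\operatorname{cost}}

\title{Computing the Security Index of a Power Network for Arbitrary Meter Placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The security index of a measurement in a power network is the least number of meters that must be corrupted to falsify it without detection. Hendrickx, Johansson, Jungers, Sandberg and Sou showed that the index is NP-hard to compute, and that it equals a minimum cut if every line at a metered bus is itself metered. We remove this restriction on the meters. For every placement, and for all line reactances outside an algebraic hypersurface, the index is given by a minimum over partitions of the buses, and an optimal attack can be found in polynomial time. For reactances with only logarithmically many random bits, the same algorithm is a $(1+\varepsilon)$-approximation with high probability. Some assumption on the reactances is necessary. Using a recent hardness theorem of Hair and Sahai, we show that with unit reactances the index of an $N$-bus network is NP-hard to approximate within $N^{1-\varepsilon}$, an optimal exponent. This holds with two unmetered lines per metered bus. With at most one, the problem is still NP-hard but can be approximated within a factor of three.
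\end{abstract}

\section{Introduction}
The operation of an electric grid rests on a state estimator, which infers the voltage angles from meter readings collected by a supervisory control and data acquisition (SCADA) system. Readings that do not fit the network model raise an alarm. Liu, Ning and Reiter \cite{LNR} observed that an intruder who alters several readings consistently with the model raises none. The security index of \cite{STJ} measures how many readings this takes when a prescribed one is to be falsified, and so tells an operator which meters most need protection.

The starting point of this paper is the work of Hendrickx et al.\ \cite{HJJSS}. They proved that the index is NP-hard to compute. They also computed it exactly, by a minimum cut, when the cost of each injection meter is at most the cost of the meters on each incident line. With unit costs, this means that no metered bus touches an unmetered line. For other placements their method is a heuristic, and they asked whether any approximation guarantee is possible. Yamaguchi et al.\ \cite{YOTI} recast the cut problem as a hypergraph cut. Placements without injection meters are solved exactly in \cite{SSJ}. For general placements, \cite{SSJk} gives a heuristic and a mixed integer program, and \cite{SSB} analyzes attacks through the critical sets of a spanning tree.

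A second line of work treats the reactances as generic, as in topological observability analysis \cite{KCD}. In that setting Kosut et al.\ \cite{KJTT} find the sparsest nonzero attack by submodular minimization. Kir\'aly \cite{Kiraly} solves the corresponding cogirth problem for hypergraphic matroids, and Zhao et al.\ \cite{ZGP} solve an analogous problem for physical attacks against phasor measurement units. These algorithms locate the weakest point of the whole network. They do not allow the target to be prescribed, a distinction stressed in \cite{HJJSS}. To our knowledge, no exact polynomial-time algorithm for the security index under arbitrary placements has been established.

Our main result (Theorems~\ref{thm:formula} and~\ref{thm:algo}) is such an algorithm, valid for almost all reactances. It replaces the two sides of a cut by any number of parts, and subtracts one meter for each additional part. It also covers all the weighted instances that are solved exactly in \cite{HJJSS}, for all reactances. The partition expression is a targeted and weighted counterpart of those in \cite{KJTT,Kiraly}. Its minimization is an instance of a problem solved by B\'erczi et al.\ \cite{BCKS}; our contribution is to show that it gives the security index. Theorem~\ref{thm:precision} extends the result to reactances of finite precision. Theorem~\ref{thm:hard} answers the approximation question of \cite{HJJSS} and shows that the assumption on the reactances cannot be removed.

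{\bf Outline:} Section~\ref{sec:problem} defines the problem. Section~\ref{sec:hard} determines its approximability for worst-case reactances. Section~\ref{sec:formula} proves the partition formula, and Section~\ref{sec:algo} evaluates it in polynomial time. Section~\ref{sec:examples} gives two examples.

\section{The Security Index Problem}\label{sec:problem}

\subsection{Power Network Model}
The network is a connected simple graph $G=(V,E)$ with $N\ge2$ buses and $m$ lines. Line $e$ has reciprocal reactance $d_e>0$. A \emph{placement} is a set $\cM$ of $M$ meters, with at most two on each line and at most one at each bus. In the DC model, a change $\theta\in\R^V$ of the angles changes the reading of meter $j$ by
\[
h_j\theta=\begin{cases}
\pm d_{uv}(\theta_u-\theta_v)&\text{(flow on line $uv$)},\\[1mm]
\sum_{u\sim v}d_{uv}(\theta_v-\theta_u)&\text{(injection at bus $v$)}.
\end{cases}
\]
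The rows $h_j$ form the measurement matrix $H$. As in \cite{HJJSS}, $H$ is called \emph{observable} if its kernel consists of the constant vectors. The \emph{scope} of a meter is the set of buses on which its reading depends: the two ends of its line, or its bus and all neighbors of that bus.

We call a bus $v$ \emph{balanced} under $\theta$ if $\sum_{u\sim v}d_{uv}(\theta_v-\theta_u)=0$ although some neighbor has an angle different from $\theta_v$. Since $d>0$, a balanced bus has both a neighbor with a larger angle and a neighbor with a smaller angle.

\subsection{Security Index}
The undetectable modifications of the readings are the vectors $H\theta$ \cite{LNR}. Let $w_j>0$ be the cost of corrupting meter $j$, and write $w(S)=\sum_{j\in S}w_j$. The security index of meter $k$ is
\[
\alpha_k=\min\{\cost(\theta):h_k\theta\ne0\},\qquad
\cost(\theta)=\sum_{j:\,h_j\theta\ne0}w_j .
\]
The index of \cite{STJ} is the case of \emph{unit costs}, $w\equiv1$.

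Let $c_e$ be the total cost of the meters on line $e$, which is zero if there are none. Let $p_v$ be the cost of the meter at bus $v$. A metered bus $v$ is \emph{covered} if $p_v\le c_e$ for every line $e$ at $v$.

For a partition $\cP$ of $V$ into nonempty parts, let $\delta(\cP)$ be the set of meters whose scope meets at least two parts. If $\cP$ has two parts, then $w(\delta(\cP))$ is the cost of the indicator vector of either part. The cut method of \cite{HJJSS} computes, in polynomial time,
\[
\gamma_k=\min\{w(\delta(\cP)):|\cP|=2,\ k\in\delta(\cP)\}\ \ge\ \alpha_k .
\]
It is shown there that $\gamma_k=\alpha_k$ when all metered buses are covered.

We will twice use the thresholding step of \cite{HJJSS}. If $h_k\theta\ne0$, then the line of meter $k$, or some line at the bus of meter $k$, has ends $s,t$ with $\theta_s>\theta_t$. We set
\begin{equation}\label{eq:U}
U_\theta=\{v:\theta_v>\theta_t\}.
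\end{equation}
Then $k\in\delta(\cP)$ for every $\cP$ that refines $\{U_\theta,V\setminus U_\theta\}$.

\section{The Security Index Problem is Hard to Approximate}\label{sec:hard}
Costs are unit in this section. Let $\mu$ be the largest number of unmetered lines at a metered bus. The case $\mu=0$ is the one solved in \cite{HJJSS}. Shifting the angle of a single bus changes fewer than $3N$ readings, so $\gamma_k\le3N\alpha_k$ always holds. The following theorem shows that little more can be guaranteed once $\mu\ge2$.

\begin{thm}\label{thm:hard}
\begin{enumerate}
\item[(a)] Fix $0<\varepsilon<1$. Unless $P=NP$, no polynomial-time algorithm approximates $\alpha_k$ within a factor $N^{1-\varepsilon}$, even if $\mu=2$ and $m\le3N$.
\item[(b)] If $\mu\le1$, then $\gamma_k\le3\alpha_k$ for all $d>0$. Computing $\alpha_k$ exactly is NP-hard for $\mu=1$.
\end{enumerate}
Both hardness statements hold for observable systems with $d\equiv1$ and at most one meter per line.
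\end{thm}

Part (a) uses the following result, from a recent preprint, which is needed nowhere else in this paper. For an integer matrix $B$ with $n$ columns, let $\rho(B)$ be the least number of nonzero entries of a nonzero vector $x\in\R^n$ with $Bx=0$.

\begin{prop}[{Hair and Sahai \cite[Theorem 1.6]{HS}}]\label{prop:HS}
For every fixed $0<\eta<1$, given $B$ and a positive integer $R$, it is NP-hard to distinguish $\rho(B)\le R$ from $\rho(B)>n^{1-\eta}R$.
\end{prop}

A direct encoding of $B$ needs far more than $n$ buses, which would lose the exponent. We make this overhead negligible by composing the encoding with itself, in the manner of Arora et al.\ \cite{ABSS}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}(a)]
Take an instance of Proposition~\ref{prop:HS} with $\eta=\varepsilon/4$. We may assume that $n\ge2$ and $\ker B\ne\{0\}$, so that $\rho=\rho(B)\le n$.

\emph{Step 1: a target.} Choose an integer $\Delta\ge3$ of polynomial length such that all minors of $B$ are at most $\Delta-2$ in absolute value. Put $\ell(x)=\sum_i\Delta^ix_i$. By Cramer's rule, a sparsest nonzero kernel vector can be scaled to have integer entries bounded by $\Delta-2$, so $\ell$ does not vanish on it. Hence, for every $\tau\ne0$, the sparsest solution of
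\begin{equation}\label{eq:base}
Bx=0,\qquad \ell(x)=\tau
\end{equation}
has exactly $\rho$ nonzero entries.

\emph{Step 2: midpoint equations.} We rewrite \eqref{eq:base} using only equations $2a=b+c$ in three distinct symbols. One of the available symbols is the constant $0$. With new auxiliary symbols $y$ and $z$:
\begin{itemize}
\item $z=2a$ is written $2a=z+0$;
\item $z=a+b$, for distinct $a,b$, is written $2y=a+b$, $2y=z+0$;
\item $a=b$ is written $2a=z+0$, $2b=z+0$.
\end{itemize}
Write each equation of \eqref{eq:base} as an equality of two nonempty sums with positive coefficients, adding $x_1$ to both sides if necessary. Evaluate the sums by doubling and adding. This gives a system $\Sigma$ whose auxiliaries are linear functions of $x$, and which is solvable exactly when $(\tau,x)$ satisfies \eqref{eq:base}. Let $T\ge n$ be its total number of symbols and equations. It is polynomial in the input length.

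\emph{Step 3: the network.} The constant $0$ is represented by a ground bus $o$, and we normalize $\theta_o=0$. For a bus $\tau$ we define modules $\cN_j(\tau)$ recursively. The module $\cN_0(\tau)$ is a metered line $\tau o$. For $j\ge1$, the module $\cN_j(\tau)$ consists of:
\begin{itemize}
\item a new unmetered bus for each $x_i$ and each auxiliary of $\Sigma$;
\item the modules $\cN_{j-1}(x_1),\dots,\cN_{j-1}(x_n)$;
\item for each equation $2a=b+c$ of $\Sigma$, a family of $n^j$ \emph{test buses}. Each has an injection meter, a metered line to $a$, and unmetered lines to $b$ and $c$.
\end{itemize}
The two meters of a test bus $g$ read $\theta_g-\theta_a$ and $3\theta_g-\theta_a-\theta_b-\theta_c$. Both vanish if and only if $\theta_g=\theta_a$ and $2\theta_a=\theta_b+\theta_c$.

We claim that, for given $\theta_\tau\ne0$, the least cost inside $\cN_j(\tau)$ is $\rho^j$. This is clear for $j=0$. Let $j\ge1$. If an equation of $\Sigma$ is violated, its test buses cost at least $n^j\ge\rho^j$. Otherwise at least $\rho$ of the buses $x_i$ have a nonzero angle, and by induction each of their modules costs at least $\rho^{j-1}$. A sparsest solution of \eqref{eq:base} attains the bound, with angle zero throughout the remaining submodules. This proves the claim. The same induction shows that if all readings in a module vanish, then all its angles vanish, including $\theta_\tau$.

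Let $r$ be the least integer with $n^r\ge T^{1/\eta}$. The network is $\cN_r(\tau)$ together with a metered line $\tau o$, whose meter is the target $k$. It is observable, it has $\mu=2$ and $m\le3N$, and
\[
\alpha_k=1+\rho^r .
\]

\emph{Step 4: the gap.} There are $n^{r-j}$ modules of level $j$, and each adds at most $Tn^j$ buses. Thus $N\le2+rTn^r$, which is polynomial because $n^r\le nT^{1/\eta}$. For large $T$ we also have $N\le n^{r(1+2\eta)}$. The two cases of Proposition~\ref{prop:HS} give $\alpha_k\le2R^r$ and $\alpha_k>n^{r(1-\eta)}R^r$, respectively. The ratio of these bounds is at least $\frac12N^{1-3\eta}$, which exceeds $N^{1-\varepsilon}$ for large $N$. Instances with bounded $T$ can be decided directly.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $\theta$ be optimal. Every meter in $\delta(\{U_\theta,V\setminus U_\theta\})$ either has a nonzero reading under $\theta$ or sits at a balanced bus. A balanced metered bus has two lines with nonzero flow, and one of them is metered because $\mu\le1$. Each such line serves at most two buses. Hence there are at most $2\alpha_k$ balanced metered buses, and $\gamma_k\le3\alpha_k$.

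For hardness we use the three-terminal cut problem \cite{DJPSY}: delete the fewest edges of a connected graph $\Gamma$ so as to separate three vertices $a,b,c$ pairwise. After subdividing edges, we may assume that the terminals are not adjacent. Meter every edge of $\Gamma$, and add a metered line $bc$ as the target. Add $L=|E(\Gamma)|+1$ test buses, each with an injection meter, metered lines to $b$ and $c$, and an unmetered line to $a$. The system is observable and has $\mu=1$.

Let $\theta_b\ne\theta_c$. Each test bus then costs at least one. If it costs exactly one, its angle is $\theta_b$ or $\theta_c$ and its injection vanishes. This forces $\theta_a\in\{2\theta_b-\theta_c,\,2\theta_c-\theta_b\}$. So either the total cost is at least $1+2L$, or the three terminal angles are distinct. In the second case the edges of $\Gamma$ with nonzero flow form a three-terminal cut.

Conversely, given a minimum cut, assign the angles $2,1,0$ to the components of $a,b,c$, and the angle $1$ to all other buses. Each test bus then costs one. Therefore $\alpha_k$ equals $1+L$ plus the size of a minimum three-terminal cut.
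\end{IEEEproof}

\begin{rem}\label{rem:degree}
If $G$ has maximum degree $\Delta_G$, then $\gamma_k\le3\Delta_G+1$, and enumeration finds $\alpha_k$ in time $N^{O(\Delta_G)}$. Hard instances must therefore contain buses of large degree. The exponent in the running time of the algorithm below does not depend on the degree.
\end{rem}

\section{The Security Index for Arbitrary Placements}\label{sec:formula}
The reductions above rely on many test buses having identical reactances. We now show that, without such coincidences, the problem is purely combinatorial.

\subsection{A Partition Formula}
Let $\lambda=\min_jw_j$. We allow any costs that satisfy
\begin{equation}\tag{C}\label{eq:C}
\text{every metered bus $v$ is covered or has }p_v=\lambda .
\end{equation}
Condition \eqref{eq:C} holds for \emph{every} placement with unit costs. It also holds under the hypothesis of \cite{HJJSS}. Define
\begin{align}
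F(\cP)&=w(\delta(\cP))-\lambda\,(|\cP|-2),\label{eq:F}\\
\beta_k&=\min\{F(\cP):k\in\delta(\cP)\},\label{eq:beta}
\end{align}
where $\cP$ ranges over partitions of $V$ into any number of parts. Note that $\beta_k$ does not depend on $d$, and that $\beta_k\le\gamma_k$.

\begin{thm}\label{thm:formula}
For every connected graph $G$ there is a nonzero polynomial $\Phi_G$ in $m$ variables with the following property. Take any placement, any costs satisfying \eqref{eq:C}, any target $k$, and any $d>0$ for which $H$ is observable. Then $\alpha_k\le\beta_k$. Moreover,
\[
\alpha_k=\beta_k
\]
if $\Phi_G(d)\ne0$ or if all metered buses are covered.
\end{thm}

In particular, equality holds on an open set of reactances whose complement has Lebesgue measure zero. The theorem follows at once from Lemmas~\ref{lem:upper} and~\ref{lem:lower} below.

\subsection{Proof of the Formula}
The first lemma shows that each part beyond the second lets the attacker leave one more meter untouched.

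\begin{lem}\label{lem:upper}
Let $H$ be observable and $k\in\delta(\cP)$. Gaussian elimination then yields a $\theta$ with $h_k\theta=1$ and $\cost(\theta)\le F(\cP)$.
\end{lem}
\begin{IEEEproof}
Let $W$ be the space of vectors that are constant on each part of $\cP$. The rows outside $\delta(\cP)$ vanish on $W$. By observability, the rows in $\delta(\cP)$ have rank $|\cP|-1$ on $W$.

The row $h_k$ is nonzero on $W$. Indeed, it is nonzero on the indicator vector of the part that contains the bus of meter $k$, or an end of its line. Hence there is a set $J\subseteq\delta(\cP)\setminus\{k\}$ of $|\cP|-2$ meters whose rows, together with $h_k$, are independent on $W$. Solve $h_k\theta=1$ and $h_j\theta=0$, $j\in J$, for $\theta\in W$. The cost is at most $w(\delta(\cP))-w(J)\le F(\cP)$.
\end{IEEEproof}

The second lemma shows that, generically, no further cancellation is possible.

\begin{lem}\label{lem:balanced}
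There is a nonzero polynomial $\Phi_G$ such that, if $d>0$ and $\Phi_G(d)\ne0$, every $\theta$ that takes exactly $q\ge2$ distinct values has at most $q-2$ balanced buses.
\end{lem}
\begin{IEEEproof}
Suppose that $\theta$ has a set $Z$ of $q-1$ balanced buses. After an affine change, $\theta$ takes values $0=\tau_1<\dots<\tau_q=1$ on level sets $X_1,\dots,X_q$. For each $v\in Z$, choose a line $e(v)$ from $v$ to a bus of larger angle. These lines are distinct, since $v$ is the lower end of $e(v)$. There are finitely many possibilities for the data $(X_1,\dots,X_q)$, $Z$ and $e(\cdot)$. Fix one.

The balance equation at $v$ can be solved for $d_{e(v)}$ in terms of the $\tau_i$ and the other lines at $v$. If one of those lines is $e(v')$, then $\theta_{v'}<\theta_v$. Process $Z$ in order of increasing angle. This expresses all $q-1$ numbers $d_{e(v)}$ as fixed rational functions of $\tau_2,\dots,\tau_{q-1}$ and the remaining $m-q+1$ coordinates of $d$. The denominators are products of differences $\tau_i-\tau_j$ with $i\ne j$, so they do not vanish.

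The $m$ coordinates of $d$ are thus rational functions of $(q-2)+(m-q+1)=m-1$ parameters. Any $m$ such functions are algebraically dependent. Hence $d$ is a root of a nonzero polynomial that depends only on the fixed data. Let $\Phi_G$ be the product of these polynomials over all choices of the data.
\end{IEEEproof}

The last lemma combines this count with the charging argument of \cite{HJJSS}, which we apply to the covered buses only. It does not assume observability.

\begin{lem}\label{lem:lower}
Assume \eqref{eq:C}. If $\Phi_G(d)\ne0$, or if all metered buses are covered, then $\alpha_k\ge\beta_k$.
\end{lem}
\begin{IEEEproof}
Let $h_k\theta\ne0$, and let $\cP$ be the partition into level sets of $\theta$. Meters outside $\delta(\cP)$ read zero. A meter in $\delta(\cP)$ reads zero exactly when it sits at a balanced bus. Split the balanced metered buses into the set $C$ of covered ones and the set $L$ of the others. By \eqref{eq:C},
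\begin{equation}\label{eq:cost}
\cost(\theta)=w(\delta(\cP))-\sum_{v\in C}p_v-\lambda|L| .
\end{equation}

Take $U_\theta$ from \eqref{eq:U}. For $v\in C\cap U_\theta$, choose a line $e(v)$ to a neighbor of larger angle. For $v\in C\setminus U_\theta$, choose a line $e(v)$ to a neighbor of smaller angle. None of these lines joins $U_\theta$ to its complement. They are distinct, because $v$ is the lower end of $e(v)$ inside $U_\theta$ and the upper end outside $U_\theta$.

Obtain $\cP'$ from $\cP$ by merging the parts joined by these lines. Then $\cP'$ refines $\{U_\theta,V\setminus U_\theta\}$, so $k\in\delta(\cP')$. Also
\[
|\cP'|\ge\max\{2,\ |\cP|-|C|\}.
\]
We have $\delta(\cP')\subseteq\delta(\cP)$, and the meters on the lines $e(v)$ belong to $\delta(\cP)$ but not to $\delta(\cP')$. Since $c_{e(v)}\ge p_v$,
\begin{equation}\label{eq:merge}
w(\delta(\cP'))\le w(\delta(\cP))-\sum_{v\in C}p_v .
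\end{equation}

Finally, $|\cP'|-2\ge|L|$. If all metered buses are covered, this holds because $L$ is empty. If $\Phi_G(d)\ne0$, it holds because Lemma~\ref{lem:balanced} gives $|C|+|L|\le|\cP|-2$. Together with \eqref{eq:cost} and \eqref{eq:merge}, this yields $\beta_k\le F(\cP')\le\cost(\theta)$.
\end{IEEEproof}

\begin{rem}
Observability is no restriction. If it fails, add $N-1-\operatorname{rank}H$ flow meters of cost $\lambda$ that restore it. This is possible because $G$ is connected, and it preserves \eqref{eq:C}. The new rows are independent on $\ker H$. Every attack can therefore be shifted by an element of $\ker H$ so that the new meters read zero, and $\alpha_k$ is unchanged. Since $\Phi_G$ does not depend on the placement, Theorem~\ref{thm:formula} applies to the enlarged one.
\end{rem}

\subsection{Reactances of Finite Precision}
A statement about almost all real $d$ says nothing by itself about data with few digits. The next theorem shows that a small amount of randomness is enough.

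\begin{thm}\label{thm:precision}
Let the costs be unit. Let $d_1,\dots,d_m$ be independent positive random variables, none of which takes any single value with probability greater than $1/Q$. For every integer $s$ with $0\le s<\beta_k$,
\begin{equation}\label{eq:tail}
\Pr[\alpha_k\le s]\le M^s\,(m/Q)^{\lceil(\beta_k-s)/2\rceil}.
\end{equation}
In particular, with probability at least $1-1/M$:
\begin{enumerate}
\item[(a)] $\alpha_k\ge\beta_k$, if $Q\ge mM^{\beta_k}$;
\item[(b)] $(1+\varepsilon)\alpha_k\ge\beta_k$, if $\varepsilon>0$ and $Q\ge mM^{1+2/\varepsilon}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $H^{(i)}$ be the measurement matrix in which lines $1,\dots,i$ have the values $d_1,\dots,d_i$ and the other lines have indeterminates $x_{i+1},\dots,x_m$. Call $S\subseteq\cM$ \emph{$i$-feasible} if some $\theta$ with entries in $\R(x_{i+1},\dots,x_m)$ satisfies $h^{(i)}_k\theta\ne0$ and $h^{(i)}_j\theta=0$ for all $j\notin S$. Equivalently, $h_k^{(i)}$ is not in the span of the rows outside $S$. Let $T_i$ be the set of injection meters at the two ends of line $i$. We need three facts.

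\emph{1) A $0$-feasible set has at least $\beta_k$ elements.} Substitute positive reals at which $\Phi_G$, $h^{(0)}_k\theta$ and the denominators of $\theta$ are all nonzero, and apply Lemma~\ref{lem:lower}.

\emph{2) If $S$ is $i$-feasible, then $S\cup T_i$ is $(i-1)$-feasible.} Keep the same $\theta$ and replace $d_i$ by $x_i$. Each row outside $T_i$ is unchanged or is multiplied by $x_i/d_i$. The reading of meter $k$ becomes a polynomial in $x_i$ that is nonzero at $d_i$.

\emph{3) Given $d_1,\dots,d_{i-1}$, a set $S$ that is not $(i-1)$-feasible is $i$-feasible for at most one value of $d_i$.} Let $r$ be the rank of the rows of $H^{(i-1)}$ outside $S$, and fix a nonzero $r\times r$ minor of these rows. Appending row $k$ does not increase their rank, and substituting $d_i$ for $x_i$ cannot increase it either. So $S$ can become $i$-feasible only if the minor vanishes identically at $x_i=d_i$. The variable $x_i$ enters $H^{(i-1)}$ as the coefficient of a matrix of rank at most one. The minor is therefore affine in $x_i$, and it has at most one such root.

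Now suppose that $\alpha_k\le s$, so that some set $S_0$ of size $s$ is $m$-feasible. Put $b=\lceil(\beta_k-s)/2\rceil$. For $l=1,\dots,b$, let $i_l$ be the least $i$ for which $S_{l-1}$ is $i$-feasible, and put $S_l=S_{l-1}\cup T_{i_l}$. Since $|S_{l-1}|\le s+2(b-1)<\beta_k$, fact 1 gives $i_l\ge1$. By fact 2, $S_l$ is $(i_l-1)$-feasible. The construction thus continues, and $i_1>\dots>i_b$.

There are at most $M^sm^b$ choices of $(S_0,i_1,\dots,i_b)$, and each choice determines all the sets $S_l$. Fix one. The event that $S_{l-1}$ is $i_l$-feasible but not $(i_l-1)$-feasible depends only on $d_1,\dots,d_{i_l}$. By fact 3, its conditional probability given $d_1,\dots,d_{i_l-1}$ is at most $1/Q$. The $b$ events therefore occur together with probability at most $Q^{-b}$. A union bound proves \eqref{eq:tail}.

Statements (a) and (b) are trivial if $\beta_k\le0$. Otherwise, for (a), take $s=\beta_k-1$. For (b), take the largest integer $s$ with $(1+\varepsilon)s<\beta_k$. Then $b\ge\max\{1,\varepsilon s/2\}$, and the right side of \eqref{eq:tail} is at most $M^{s-b-2b/\varepsilon}\le1/M$.
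\end{IEEEproof}

\begin{rem}
Whenever $H$ is observable, Lemma~\ref{lem:upper} supplies an attack of cost at most $\beta_k$. With probability at least $1-1/M$, this attack is within a factor $1+\varepsilon$ of optimal if each reactance has $O(\varepsilon^{-1}\log N)$ random bits, for $\varepsilon\le1$. By Remark~\ref{rem:degree}, $O(\Delta_G\log N)$ random bits make it exactly optimal.
\end{rem}

\subsection{The Condition on the Costs}
For weighted instances, generic reactances alone do not make the problem tractable. The following proof adapts the classical reduction from the clique problem to sparse null vectors (see \cite{McC}).

\begin{prop}\label{prop:costs}
Without \eqref{eq:C}, it is NP-hard to compute the value that $\alpha_k$ takes for almost all $d$, even with only two distinct costs.
\end{prop}
\begin{IEEEproof}
Let $\Gamma$ be a graph, let $r\ge4$, and put $\ell=\binom r2$. Create buses $o$ and $z$, a bus $x_e$ for each edge $e$ of $\Gamma$, and two kinds of test buses. For each vertex $v$ of $\Gamma$, a test bus $g_v$ has unmetered lines to the $x_e$ with $e\ni v$. A further $\ell-r$ test buses have unmetered lines to $z$ and to all $x_e$.

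Join every bus other than $o$ to $o$ by a metered line, and give each test bus an injection meter. The meters on the lines $oz$ and $ox_e$ cost $1$, and all others cost $\ell+2$. The target is the meter on $oz$. We show that, for almost all $d$, $\alpha_k\le\ell+1$ if and only if $\Gamma$ has an $r$-clique.

Suppose that $\Phi_G(d)\ne0$ and that an attack with $\theta_o=0$ costs at most $\ell+1$. Then all test buses have zero angle and zero injection. The set $X=\{e:\theta_{x_e}\ne0\}$ has $\ell-j$ elements for some $j\ge0$, and $\theta$ takes at most $|X|+2$ values. The $\ell-r$ further test buses are balanced, and so is $g_v$ for each vertex $v$ covered by $X$. By Lemma~\ref{lem:balanced}, $X$ covers at most $r-j$ vertices. Thus $j\le r$ and $\ell-j\le\binom{r-j}2$, that is, $j(2r-j-3)\le0$. Since $r\ge4$, this forces $j=0$, and $X$ is the edge set of an $r$-clique.

Conversely, let $X$ be the edge set of an $r$-clique. Set $\theta_z=1$, leave the $\ell$ angles $\theta_{x_e}$, $e\in X$, unknown, and set all other angles to zero. Making all injections at test buses vanish imposes $\ell$ nontrivial linear equations. Their nonzero coefficients are, up to sign, distinct coordinates of $d$. The equations can be matched to the unknowns: match the clique vertices to the edges of a Hamilton cycle of the clique, and the further test buses to the remaining edges. So the determinant is nonzero for almost all $d$, and the solution costs at most $\ell+1$.
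\end{IEEEproof}

\section{An Efficient Solution to the Partition Problem}\label{sec:algo}
It remains to evaluate \eqref{eq:beta}. Minimizing a sum of submodular terms over the partitions that separate two terminals is known to be polynomial \cite{BCKS}. We give a short derivation for our case from standard tools.

\subsection{Optimal Partitions of a Given Set}
Let $\cM[X]$ be the set of meters whose scope lies in $X$, and put $f(X)=-w(\cM[X])-\lambda$. The function $f$ is submodular, because the indicator that $X$ contains a fixed set is supermodular in $X$. By \eqref{eq:F},
\begin{equation}\label{eq:sum}
F(\cP)=w(\cM)+2\lambda+\sum_{X\in\cP}f(X).
\end{equation}
Let $\hat f(U)$ be the minimum of $\sum_{X\in\cP}f(X)$ over all partitions $\cP$ of $U$, with $\hat f(\emptyset)=0$. We use two classical facts. First, this \emph{Dilworth truncation} of a submodular function is again submodular \cite[Ch.~48]{Sch}. Second, a submodular function given by an evaluation oracle can be minimized in strongly polynomial time \cite[Ch.~45]{Sch}.

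The usual greedy procedure evaluates $\hat f(U)$ for $U=\{u_1,\dots,u_r\}$. For $i=1,\dots,r$, set
\[
y_{u_i}=\min_{u_i\in X\subseteq\{u_1,\dots,u_i\}}\big[f(X)-y(X\setminus\{u_i\})\big],
\]
where $y(X)=\sum_{u\in X}y_u$. Then $y(X)\le f(X)$ for all nonempty $X\subseteq U$, so $y(U)\le\hat f(U)$. The minimizing sets satisfy $y(X)=f(X)$. By submodularity, the union of two overlapping sets with this property has it too. Merging the overlapping minimizers therefore gives an optimal partition of $U$, of value $y(U)$.

Step $i$ is a minimum cut problem on an auxiliary graph. A source is joined to each meter $j\in\cM[\{u_1,\dots,u_i\}]$ by an arc of capacity $w_j$. Arcs of infinite capacity lead from the source to $u_i$, and from each meter to the buses in its scope. Each $u_l$ with $l<i$ is joined to a sink by an arc of capacity $-y_{u_l}$, which is positive because $y_{u_l}\le f(\{u_l\})=-\lambda$. The cheapest cut with the buses $X$ on the source side has capacity $f(X)-y(X\setminus\{u_i\})$ plus a constant.

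\subsection{Enforcing the Target}
\begin{thm}\label{thm:algo}
For every placement and all positive costs, $\beta_k$ and a partition attaining it can be computed in strongly polynomial time. Consequently, in the equality cases of Theorem~\ref{thm:formula} and for rational data, $\alpha_k$ and an optimal attack can be computed in polynomial time.
\end{thm}
\begin{IEEEproof}
A partition separates two buses $s$ and $t$ if and only if it is the union of a partition of $U$ and a partition of $V\setminus U$, for some $U$ with $s\in U$ and $t\notin U$. By \eqref{eq:sum}, the minimum of $F$ over these partitions is
\[
\beta_{st}=w(\cM)+2\lambda+\min_{s\in U\subseteq V\setminus\{t\}}\big[\hat f(U)+\hat f(V\setminus U)\big].
\]
The bracket is submodular in $U$, and it is evaluated with $N$ minimum cuts. It can therefore be minimized in strongly polynomial time, and the greedy procedure recovers the partition.

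If $k$ is a flow meter on the line $st$, then $\beta_k=\beta_{st}$. If $k$ is the injection meter at $s$, then $k\in\delta(\cP)$ exactly when $\cP$ separates $s$ from one of its neighbors, so $\beta_k=\min_{t\sim s}\beta_{st}$. Lemma~\ref{lem:upper} turns the optimal partition into an attack.
\end{IEEEproof}

\section{Examples}\label{sec:examples}
Both examples have unit costs.

\subsection{Two Parts Are Not Enough}
Join buses $s$ and $t$ by a line carrying the target meter. Add $r$ buses $v_1,\dots,v_r$, each with an injection meter and with unmetered lines to $s$ and $t$. The system is observable. Every scope contains both $s$ and $t$, so the cut method returns $\gamma_k=r+1=N-1$. The partition into singletons has $F=(r+1)-r=1$, so $\alpha_k=\beta_k=1$ for all $d$. The attack gives each $v_i$ the weighted average of the angles of $s$ and $t$.

\subsection{Exceptional Reactances}
Now add a line with one meter between $v_i$ and $v_{i+1}$, for each $i<r$. A partition that separates $s$ from $t$ and cuts $j$ of these lines has at most $j+3$ parts. Its value is thus at least $(1+r+j)-(j+1)=r$. The partition $\{s\},\{t\},\{v_1,\dots,v_r\}$ attains this value. Hence $\alpha_k=r=N-2$ for almost all $d$.

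For $d\equiv1$, however, the angles $\theta_s=1$, $\theta_t=0$, $\theta_{v_i}=\frac12$ change only the target reading, so $\alpha_k=1$. In a network with exactly repeated reactances, $\beta_k$ is guaranteed only to be an upper bound.

\section{Conclusions}
The restriction on the meter placement in the algorithm of \cite{HJJSS} can be removed altogether for almost all reactances. The security index is then the partition minimum \eqref{eq:beta}, and it can be computed in polynomial time. For worst-case reactances, the complexity is governed by the number $\mu$ of unmetered lines at a metered bus. The problem is polynomial for $\mu=0$, NP-hard but approximable within a factor of three for $\mu=1$, and NP-hard to approximate within $N^{1-\varepsilon}$ for $\mu\ge2$.

We have not determined the best approximation constant for $\mu=1$. We also do not know whether $O(\log N)$ random bits per line allow exact computation when the degrees are unbounded. Finally, our algorithm is slower than a single minimum cut, and a faster combinatorial implementation would be useful for large networks.

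\end{document}
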